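\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\def\A{\mathcal A}
\def\LL{\mathcal L}
\def\W{\mathcal W}
\def\E{\mathcal E}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\F{\mathbb F}
\DeclareMathOperator{\supp}{supp}

\title[Factors of full shifts that are not limit sets]{Not every factor of a full shift is the limit set of a cellular automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The limit set of a one-dimensional cellular automaton is the intersection of its forward images. If it is reached in finite time, then it is a factor of a full shift, that is, a mixing sofic shift with a receptive fixed point. Maass proved in 1995 that every such shift of almost finite type is a limit set, and left open whether all of them are. We show that the answer is no, even if the limit set need not be reached in finite time. A counterexample is the binary shift in which the number of zeros between successive ones is never $2$ modulo $3$. The obstruction is arithmetic: where the linear representation of a sofic shift degenerates modulo a prime, it can single out subshifts that all surjective endomorphisms must permute. We also give a mixing sofic shift all of whose periodic points are receptive, and which is not a limit set reached in finite time.
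\end{abstract}

\maketitle

\section{Introduction} \label{Sect:Intro}

The long-term behavior of a cellular automaton takes place on its limit set. Here a \emph{cellular automaton} is a continuous, shift-commuting map $F$ from a full shift $\A^{\Z}$ to itself, and its \emph{limit set} is $\Omega(F)=\bigcap_n F^n(\A^{\Z})$. The automaton is \emph{stable} if $\Omega(F)=F^n(\A^{\Z})$ for some $n$, and $\Omega(F)$ is then called a \emph{stable limit set}.

Limit sets can be very complicated \cite{Kari}, but the stable ones are factors of full shifts. By a theorem of Boyle \cite{Boyle83}, the factors of full shifts are exactly the mixing sofic shifts that have a receptive fixed point (see Definition \ref{Def:Main}). This leads to the question, which goes back to Maass \cite{Maass}: is every mixing sofic shift with a receptive fixed point the limit set of a cellular automaton?

Maass proved that the answer is yes for shifts of almost finite type, with a stable automaton, and he found stable limit sets outside this class. Ballier, Guillon and Kari \cite{BGK} showed that one shift can be the limit set of both a stable and an unstable automaton. Ballier \cite{Ballier} characterized the stable limit sets on which the automaton can be taken right-closing almost everywhere, in terms of factor maps onto the minimal right-resolving cover. The characterization of stable limit sets is one of the problems in Boyle's list \cite[Section 16]{BoyleOpen}. As far as we know, no factor of a full shift has been shown not to be a limit set, or even not to be a stable one. The difficulty is that one must rule out arbitrary surjective endomorphisms, with no closing hypothesis.

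We answer the question in the negative, using the last of the following notions.

\begin{defn} \label{Def:Main}
Let $X$ be an irreducible sofic shift with language $\LL$. A nonempty word $w\in\LL$ is \textbf{magic} (or intrinsically synchronizing) if $uw,wv\in\LL$ implies $uwv\in\LL$. Let $\W$ be the set of magic words, and let $\partial X$ be the set of points of $X$ that contain no magic word. Let $w^\infty\in X$ be a periodic point of least period $|w|$.
\begin{enumerate}
\item The point is \textbf{receptive} if there are $u,v\in\W$ such that $uw^kv\in\LL$ for all $k\geq1$.
\item The point \textbf{has torsion} if there is a prime $p$ such that, for all large $k$, the zero-one matrix
\[
\bigl(\,\mathbf 1_{\LL}(uw^kv)\,\bigr)_{u,v\in\W}
\]
has smaller rank over $\F_p$ than over $\Q$.
\end{enumerate}
\end{defn}

The matrices in (2) have finitely many distinct rows and columns. Our main result applies to all cellular automata, stable or not, on any finite alphabet.

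\begin{thm} \label{Thm:Main}
Let $X$ be an irreducible sofic shift with $\partial X$ finite. If $X$ is the limit set of a cellular automaton, then every periodic point of $X$ that has torsion is receptive.
\end{thm}

For $S\subset\N=\{0,1,2,\dots\}$, the \emph{gap shift} $X(S)$ consists of the binary sequences that contain no word $10^j1$ with $j\notin S$. Theorem \ref{Thm:Main} has the following consequence.

\begin{thm} \label{Thm:Gap}
Let $S\subset\N$ be infinite and eventually periodic, with density $\delta$. If $X(S)$ is the limit set of a cellular automaton, then $1/\delta$ is an integer. In particular, for $S=\{j: j\not\equiv2 \bmod 3\}$, the shift $X(S)$ is a mixing sofic shift with a receptive fixed point which is not the limit set of any cellular automaton.
\end{thm}

For example, let $m$ be prime and let $S\ni0$ be a union of residue classes modulo $m$. Then Theorem \ref{Thm:Gap} and Maass's theorem show that $X(S)$ is a limit set if and only if $S=m\N$ or $S=\N$.

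One might hope to obtain a sufficient condition by requiring all periodic points to be receptive. For stable limit sets this fails as well.

\begin{thm} \label{Thm:AllReceptive}
Let $Y\subset\{a,b,c\}^{\Z}$ be defined by forbidding the words $cuc$, where $u$ is a word on $\{a,b\}$ in which the number of $a$'s and the number of $b$'s are both $1$ modulo $5$. Then $Y$ is a mixing sofic shift with a fixed point, and all its periodic points are receptive, but $Y$ is not a stable limit set.
\end{thm}

We do not obtain a complete characterization of limit sets. In particular, we do not know whether the condition in Theorem \ref{Thm:Main} is sufficient for factors of full shifts with $\partial X$ finite.

Lemma \ref{Lem:Coefficient} draws on an idea that Boyle, Buzzi and McGoff \cite{BBM} used on Bowen's entropy-conjugacy conjecture: a closing code with a magic word can be inverted wherever that word is seen, and the sequences that avoid the word may be discarded because they have smaller entropy. We work with the linear representation defined by the right-resolving cover of $X$. With real coefficients the discarded words leave no trace, and this gives control of every surjective endomorphism. With coefficients in $\F_p$ they can leave a remainder, supported on $\partial X$, which no surjective endomorphism can remove. The real part of the argument is close to work of Kitchens, Nasu and Tuncel (see Remark \ref{Rmk:Credit}).

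Section \ref{Sect:Prelim} contains background and introduces the representation. We prove Theorem \ref{Thm:Main} in Section \ref{Sect:Main}, and Theorems \ref{Thm:Gap} and \ref{Thm:AllReceptive} in Section \ref{Sect:Examples}.

\section{Preliminaries} \label{Sect:Prelim}

We refer to \cite{LM} for symbolic dynamics. Throughout, $X\subset\A^{\Z}$ is an irreducible sofic shift of entropy $\log\lambda$, and $\LL$, $\W$ are as in Definition \ref{Def:Main}. Magic words exist, and a word of $\LL$ that contains a magic word is magic \cite[Section 3.3]{LM}. By compactness, a cellular automaton maps its limit set onto itself. Also $\Omega(F^k)=\Omega(F)$ for $k\ge1$.

\begin{fact}[{\cite[Corollary 4.4.9]{LM}}] \label{Fact:Gap}
A proper subshift of an irreducible sofic shift has strictly smaller entropy.
\end{fact}

Let $R$ be $\Z$ or a field. By a \emph{module over $R$} we mean a free $R$-module $V$ of finite rank on which each letter of $\A$ acts linearly on the right. Words act by composition. Put
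\[
\Sigma=\sum_{a\in\A}a, \qquad \Delta(V)=\det(1-t\Sigma\mid V)\in R[t].
\]
Call $V$ \emph{essential} if $\Delta(V)\neq1$, that is, if $\Sigma$ is not nilpotent on $V$. The polynomial $\Delta$ has constant term $1$ and is multiplicative in short exact sequences. Hence a module over a field is essential if and only if it has an essential composition factor. The \emph{support} of $V$ is the subshift
\[
\supp V=\{x\in\A^{\Z}: V\cdot x[i,j]\neq0 \text{ for all } i\le j\}.
\]
It contains the support of every subquotient of $V$.

\begin{fact} \label{Fact:Support}
Let $V$ be a simple module over $\F_p$ on which some letter acts by a nonzero map. Then $\supp V$ is a nonempty irreducible sofic shift with language $\{w: Vw\neq0\}$.
\end{fact}

\begin{proof}
This set of words is closed under taking subwords. It is regular because the letters generate a finite monoid of endomorphisms. If $Vu\neq0$ and $Vw\neq0$, then $Vu$ generates $V$, so $Vusw\neq0$ for some word $s$.
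\end{proof}

We also need a classical principle of Brauer and Nesbitt (see \cite[Section 15.2]{Serre} for the case of groups).

\begin{fact} \label{Fact:BN}
If $L,L'$ are modules over $\Z$ with $L\otimes\Q\cong L'\otimes\Q$, then $L/pL$ and $L'/pL'$ have the same composition factors, with multiplicity.
\end{fact}

\begin{proof}
After scaling, $L'\subset L$ with finite index. An inclusion of index prime to $p$ induces an isomorphism modulo $p$. The chain $L'+p^jL$, $j\ge0$, therefore reduces us to the case $pL\subset L'\subset L$. Then $L/pL$ has the submodule $L'/pL$ with quotient $L/L'$, while $L'/pL'$ has the submodule $pL/pL'\cong L/L'$ with quotient $L'/pL$.
\end{proof}

We now attach a module to $X$. For $u\in\W$, define the \emph{row} $K_u:\W\to\{0,1\}$ by $K_u(v)=\mathbf 1_{\LL}(uv)$. The rows are nonzero, and the matrix $K$ which they form has finitely many distinct rows and columns because $X$ is sofic. Let $M$ be the group of integer-valued functions generated by the rows. Let letters act by $(\xi a)(v)=\xi(av)$ if $av\in\LL$, and $(\xi a)(v)=0$ otherwise. Then $K_uw=K_{uw}$ if $uw\in\LL$, and $K_uw=0$ otherwise. Thus $M$ is a module over $\Z$.

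If $w$ is magic and $uw\in\LL$, then $K_{uw}=K_w$. By linearity,
\begin{equation} \label{Eqn:Magic}
\xi w=\xi(w)\,K_w \qquad (\xi\in M,\ w\in\W).
\end{equation}

For a field $\F$, let $M_{\F}$ be the span of the rows in the space of functions $\W\to\F$. This module is simple. Indeed, by (\ref{Eqn:Magic}) a nonzero submodule contains some row $K_w$. Given $u\in\W$, choose $s$ with $wsu\in\LL$; the submodule then contains $K_wsu=K_u$. The support of $M_{\F}$ is $X$.

We have $M_{\Q}=M\otimes\Q$ and $M_{\R}=M\otimes\R$. Modulo a prime, however, the rows may acquire new relations. Define $D_p$ by the exact sequence
\begin{equation} \label{Eqn:Defect}
0\to D_p\to M/pM\to M_{\F_p}\to0 .
\end{equation}
The dimension of $D_p$ is the drop in the rank of $K$ modulo $p$, so $D_p=0$ for all but finitely many $p$. By (\ref{Eqn:Magic}), every magic word annihilates $D_p$. Therefore $\supp D_p\subset\partial X$.

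\begin{defn}
A \textbf{torsion component} of $X$ is the support of an essential composition factor of $D_p$, for some prime $p$.
\end{defn}

There are finitely many torsion components, and each is an irreducible sofic subshift of $\partial X$.

Finally, let $G$ be the graph whose vertices are the distinct rows, with an edge labeled $a$ from $q$ to $qa$ whenever $qa\neq0$. This is an irreducible right-resolving presentation of $X$, the right Fischer cover. Let $A_w$ be the zero-one matrix of the paths labeled $w$. Let $\alpha,\beta$ be positive left and right eigenvectors of $\sum_aA_a$ for $\lambda$, with $\alpha\beta=1$. The Parry measure of $G$ projects to the ergodic measure $\mu$ on $X$ given by
\begin{equation} \label{Eqn:Parry}
\mu[w]=\lambda^{-|w|}\,\alpha A_w\beta .
\end{equation}
It is the unique measure of maximal entropy of $X$ (see \cite[Section 13.3]{LM}). There is a constant $C$ such that $0<\mu[w]\le C\lambda^{-|w|}$ for all $w\in\LL$.

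\begin{fact} \label{Fact:Measure}
Every surjective endomorphism $f$ of $X$ preserves $\mu$.
\end{fact}

\begin{proof}
Some shift-invariant measure is mapped to $\mu$ by $f$. Its entropy is at least that of $\mu$, so it equals $\mu$.
\end{proof}

\begin{rmk} \label{Rmk:Credit}
Kitchens \cite{Kitchens} used the measure of maximal entropy to extract linear invariants from equal-entropy factor maps. For sofic shifts this leads to Nasu's core matrix \cite{Nasu}; see also Kitchens and Tuncel \cite{KT}. Lemmas \ref{Lem:Coefficient} and \ref{Lem:Factor} below are a version of that theory. Lattice invariants for factor maps of sofic shifts were introduced by S.~Williams \cite{Williams}. What we add is the use of the composition factors of $M/pM$, and of their supports, to locate subshifts preserved by all surjective endomorphisms.
\end{rmk}

\begin{rmk}
For the counterexample in Theorem \ref{Thm:Gap}, the rows $K_1$, $K_{10}$, $K_{100}$ form a basis of $M$, and their sum is the constant function $2$. This sum spans $D_2$. It is fixed by the letter $0$ and, modulo $2$, annihilated by the letter $1$. So $\{0^\infty\}$ is the only torsion component. Proposition \ref{Prop:Rigid} will show that every surjective endomorphism of this shift fixes $0^\infty$.
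\end{rmk}

\section{Proof of Theorem \ref{Thm:Main}} \label{Sect:Main}

The proof has two parts. In the first, we push $M$ forward by a surjective endomorphism. Over $\Q$, the result consists of $M$ and inessential factors. Reducing modulo $p$, we find that the torsion components are permuted. In the second part, we show that a periodic point fixed by the automaton is receptive, since otherwise its long runs would grow at a linear rate, contradicting the invariance of $\mu$.

We begin by discarding the words that avoid a magic word, as in \cite{BBM}.

\begin{lem} \label{Lem:Coefficient}
There are $\rho\in M_{\R}$ and a linear functional $\ell$ on $M_{\R}$ such that $\ell(\rho w)=\lambda^{|w|}\mu[w]$ for every word $w$.
\end{lem}

\begin{proof}
For each $k$ we have $\beta=\lambda^{-k}\sum_{|w|=k}A_w\beta$. The words of $\LL$ that are not magic avoid any fixed magic word. By Fact \ref{Fact:Gap}, the number of such words of length $k$ is $o(\lambda^k)$, so their contribution tends to zero. If $w$ is magic and $q$ is a vertex of $G$, then $(A_w\beta)(q)=q(w)\beta(K_w)$ by (\ref{Eqn:Magic}). Hence the limit
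\[
\ell(\xi)=\lim_{k\to\infty}\lambda^{-k}\sum_{w\in\W,\ |w|=k}\xi(w)\,\beta(K_w)
\]
exists and equals $\beta(q)$ when $\xi$ is a row $q$. It therefore defines a linear functional on $M_{\R}$. Put $\rho=\sum_q\alpha(q)\,q$. Then $\ell(\rho w)=\alpha A_w\beta$, and (\ref{Eqn:Parry}) gives the result.
\end{proof}

Let $f$ be a surjective endomorphism of $X$. Composing with a power of the shift does not change the image of any subshift, so we may assume that $f(x)_i=\Phi(x[i-n,i])$ for a map $\Phi:\A^{n+1}\to\A$. We also write $\Phi$ for the induced maps $\A^{n+k}\to\A^k$. For a module $V$ over $R$, define $f_*V=V\otimes R^{\A^n}$, with the action
\[
(\xi\otimes u)\,b=\sum_{a\,:\,\Phi(ua)=b}\xi a\otimes\tau(ua)
\qquad(u\in\A^n,\ b\in\A),
\]
where $\tau$ denotes the suffix of length $n$. For every word $y$, we then have
\begin{equation} \label{Eqn:Push}
(\xi\otimes u)\,y=\sum_{w\,:\,\Phi(uw)=y}\xi w\otimes\tau(uw).
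\end{equation}
The functor $f_*$ is exact and commutes with change of coefficients.

\begin{lem} \label{Lem:Push}
We have $\Delta(f_*V)=\Delta(V)$. If $\supp V\subset X$, then $\supp f_*V\subset f(\supp V)$.
\end{lem}

\begin{proof}
The surjection $e:f_*V\to V$ given by $e(\xi\otimes u)=\xi$ commutes with $\Sigma$. Moreover, $\eta\Sigma^n=\sum_{|w|=n}e(\eta)w\otimes w$ for $\eta\in f_*V$. So $\Sigma$ is nilpotent on the kernel of $e$, which proves the first claim.

Let $y\in\supp f_*V$. By (\ref{Eqn:Push}), for each $k$ there are words $u,w$ with $\Phi(uw)=y[-k,k]$ and $Vw\ne0$. By compactness, $y=f(x)$ for some $x\in\supp V$.
\end{proof}

\begin{lem} \label{Lem:Factor}
The module $M_{\Q}$ is a composition factor of $f_*M_{\Q}$.
\end{lem}

\begin{proof}
Put $\rho'=\lambda^{-n}\sum_{u\in\A^n}\rho u\otimes u$ and $\ell'=\ell\circ e$. By (\ref{Eqn:Push}), Lemma \ref{Lem:Coefficient} and Fact \ref{Fact:Measure},
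\[
\ell'(\rho'y)=\lambda^{|y|}\sum_{u,w\,:\,\Phi(uw)=y}\mu[uw]=\lambda^{|y|}\mu[y]=\ell(\rho y).
\]
Let letters act on real functions of words by $(ga)(y)=g(ay)$. The maps $\xi\mapsto(y\mapsto\ell(\xi y))$ and $\eta\mapsto(y\mapsto\ell'(\eta y))$ commute with the action of letters, and they send $\rho$ and $\rho'$ to the same nonzero function $g$. Since $M_{\R}$ is simple, the first map is an isomorphism onto the module generated by $g$. Thus $M_{\R}$ is a quotient of the submodule of $f_*M_{\R}$ generated by $\rho'$.

By the Jordan--H\"older theorem, $M_{\R}$ is a subquotient of $V\otimes\R$ for some composition factor $V$ of $f_*M_{\Q}$. Every element of the free algebra $\Q\langle\A\rangle$ that annihilates $V$ then annihilates $M_{\Q}$. The quotient of $\Q\langle\A\rangle$ by the annihilator of $V$ is a finite-dimensional algebra with a faithful simple module. By Wedderburn's theorem it has only one simple module up to isomorphism, so $M_{\Q}\cong V$.
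\end{proof}

The next proposition makes no assumption on $\partial X$.

\begin{prop} \label{Prop:Rigid}
If $f$ is a surjective endomorphism of an irreducible sofic shift $X$, then $Z\mapsto f(Z)$ is a permutation of the torsion components of $X$.
\end{prop}

\begin{proof}
Fix a prime $p$. For a module $V$ over $\F_p$, let $\E(V)$ be the multiset of its essential composition factors, and put $\E=\E(M/pM)$.

Intersect a composition series of $f_*M_{\Q}$ with $f_*M$. This gives a filtration of $f_*M$ whose successive quotients $L_1,\dots,L_s$ are torsion-free, hence are modules over $\Z$. By Lemma \ref{Lem:Factor}, $L_j\otimes\Q\cong M_{\Q}$ for some $j$. By Lemma \ref{Lem:Push},
\[
\prod_i\Delta(L_i)=\Delta(f_*M)=\Delta(M)=\Delta(L_j).
\]
Hence $\Delta(L_i)=1$ for $i\neq j$, and so $L_i/pL_i$ has no essential composition factor. Because the $L_i$ are free, $f_*(M/pM)$ has a filtration with quotients $L_i/pL_i$. Applying Fact \ref{Fact:BN} to $L_j$ and $M$, we obtain $\E(f_*(M/pM))=\E$.

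On the other hand, we may apply $f_*$ to a composition series of $M/pM$. By Lemma \ref{Lem:Push}, $\E(f_*V)$ is nonempty exactly when $V$ is essential. Therefore
\[
\E=\bigsqcup_{V\in\E}\E(f_*V),
\]
and every term on the right is nonempty. Counting shows that each term has a single element $V'$, and that $V\mapsto V'$ is a permutation of $\E$.

By Lemma \ref{Lem:Push}, $\supp V'\subset f(\supp V)$. Thus the entropy of the support does not increase along a cycle of this permutation, and so it is constant along the cycle. The shift $f(\supp V)$ is irreducible and sofic by Fact \ref{Fact:Support}, and it has the same entropy as its subshift $\supp V'$. By Fact \ref{Fact:Gap}, $f(\supp V)=\supp V'$.

So $f$ permutes the supports of the members of $\E$. By (\ref{Eqn:Defect}), the supports other than $X$ are exactly the torsion components that come from $p$. Since $f(X)=X$, they are permuted among themselves. This holds for every $p$.
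\end{proof}

We next relate torsion components to Definition \ref{Def:Main}.

\begin{lem} \label{Lem:Orbit}
If $\partial X$ is finite and $w^\infty$ has torsion, then the orbit of $w^\infty$ is a torsion component.
\end{lem}

\begin{proof}
The matrix in Definition \ref{Def:Main} has rows $K_uw^k$, so its rank over a field $\F$ is $\dim M_{\F}w^k$. For large $k$, this is the degree of $\det(1-tw\mid M_{\F})$.

The word $w$ maps the finite set consisting of the rows and $0$ into itself. Hence its nonzero eigenvalues on $M$ are roots of unity, and the leading coefficient of $\det(1-tw\mid M)$ is $\pm1$. The degree of this polynomial is therefore unchanged modulo $p$. By (\ref{Eqn:Defect}), a drop in rank modulo $p$ means that $w$ is not nilpotent on $D_p$.

Choose a composition factor $V$ of $D_p$ on which $w$ is not nilpotent. By Fact \ref{Fact:Support}, $\supp V$ is an irreducible subshift of the finite set $\partial X$. It contains $w^\infty$, so it is the orbit of $w^\infty$. By Fact \ref{Fact:Support} again, the only word $s$ of length $k|w|$ with $Vws\ne0$ is $w^k$. Thus $w\Sigma^{k|w|}=w^{k+1}\neq0$ on $V$ for all $k$, and $V$ is essential.
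\end{proof}

The second part of the proof uses the automaton outside its limit set.

\begin{prop} \label{Prop:Receptive}
Suppose that $X=\Omega(F)$ and that $\partial X$ is finite. If $z\in X$ is periodic under the shift and $F(z)=z$, then $z$ is receptive.
\end{prop}

\begin{proof}
If $\lambda=1$, then $X$ is one periodic orbit, its long words are magic, and the claim is clear. Assume $\lambda>1$. Let $n$ be the least period of $z$, and put $w=z[0,n-1]$. Choose $r\ge n$ such that $F(x)_i$ depends only on $x[i-r,i+r]$, and put $L=4r+1$.

A \emph{run} of $x\in\A^{\Z}$ is a maximal interval $I\subset\Z$, possibly infinite, on which $x_i=z_i$. If $|I|>2r$, then $F(x)$ agrees with $z$ on $\{i:[i-r,i+r]\subset I\}$. The run of $F(x)$ containing this interval is the \emph{successor} of $I$. Its length is at least $|I|-2r$. A \emph{history} of length $N$ consists of a point $x\in\A^{\Z}$ and runs $I_t$ of $F^t(x)$, for $0\le t\le N$, such that $|I_t|\ge L$ for all $t$ and each run is the successor of the preceding one.

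\smallskip
\emph{Inserting and deleting a period.} Let $I$ be a run of $x$ with $|I|\ge L$, and let $\epsilon=\pm1$. Choose $c$ with $[c-n,c+n]\subset I$, and define
\[
\tilde x_i=x_i\quad(i<c),\qquad \tilde x_i=x_{i-\epsilon n}\quad(i\ge c).
\]
Since $z$ has period $n$, the point $\tilde x$ does not depend on $c$. It has a run through $c$ of length $|I|+\epsilon n$.

Now take $c$ with $[c-2r,c+2r]\subset I$. Describing $\tilde x$ by means of $c+r$, we see that $F(\tilde x)_i=F(x)_i$ for $i<c$. Describing it by means of $c-r$, we see that $F(\tilde x)_i=F(x)_{i-\epsilon n}$ for $i\ge c$. So $F(\tilde x)$ is the result of the same operation on $F(x)$ and the successor of $I$. Consequently, from any history we obtain a new one by adding $n$ to all the lengths $|I_t|$. We may also subtract $n$ from all of them, provided that they are all at least $L+n$.

\smallskip
\emph{There are arbitrarily long histories whose last run has length less than $L+2n$.} Suppose not, and fix $N\geq1$ such that $|I_N|\ge L+2n$ in every history of length $N$. We claim that every such history satisfies
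\begin{equation} \label{Eqn:Growth}
|I_N|\ge n+\min_{0\le t<N}|I_t| .
\end{equation}
This is trivial if all its runs are infinite. Otherwise, delete periods until the shortest run has length in $[L,L+n)$. The last run still has length at least $L+2n$, and (\ref{Eqn:Growth}) follows.

Let $B$ be the set of $x\in X$ that agree with $z$ on $[0,L+2rN]$. Then $\mu(B)>0$. For $x\in B$, let $I_0$ be the run through $0$, and let $I_1,I_2,\dots$ be its successors. For $t<N$ we have $|I_t|\ge L+2r$. If $I_{t-N},\dots,I_{t-1}$ have length at least $L+2r$, then $|I_t|\ge L$, so (\ref{Eqn:Growth}) applies to $I_{t-N},\dots,I_t$. By induction, all the successors exist and
\[
|I_t|\ge L+2r+\lfloor t/N\rfloor .
\]
At each step, the left end of the run moves right by at most $r$, and the right end moves left by at most $r$. Hence $I_t$ meets $[-rt,rt]$. So for $t\ge N$, the point $F^t(x)$ agrees with $z$ on some interval of length $k=\lfloor t/N\rfloor$ that meets $[-rt,rt]$. Since $F|_X$ preserves $\mu$,
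\[
\mu(B)\le(2rt+k)\,C\lambda^{-k}.
\]
The right side tends to zero as $t\to\infty$, a contradiction.

\smallskip
\emph{Conclusion.} Take histories with $N\to\infty$ and $|I_N|<L+2n$. Translating by multiples of $n$ and passing to a subsequence, we may assume that $I_N$ is a fixed finite interval $I$ and that the points $F^N(x)$ converge to a point $y$. Then $I$ is a run of $y$. Choose a multiple $c$ of $n$ with $[c-n,c+n]\subset I$, and write $y^-=y(-\infty,c-1]$ and $y^+=y[c,\infty)$.

Inserting $j$ periods in each history shows that $y^-w^jy^+$ is a limit of points of $F^N(\A^{\Z})$ with $N\to\infty$. These sets are closed and nested, so $y^-w^jy^+\in X$ for every $j\ge0$. It follows that the points $y^-www\cdots$ and $\cdots www\,y^+$ lie in $X$. Neither is periodic, since each agrees with $z$ on a half-line and differs from $z$ somewhere. The finite subshift $\partial X$ consists of periodic points, so both points contain magic words.

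Thus there are magic words $u=u'w^i$ and $v=w^{i'}v'$, where $u'$ is a suffix of $y^-$ and $v'$ is a prefix of $y^+$. Then $uw^kv\in\LL$ for all $k$, and $z$ is receptive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Let $X=\Omega(F)$, and let $z$ be a periodic point with torsion. By Lemma \ref{Lem:Orbit}, its orbit is a torsion component. Since $F|_X$ is surjective, Proposition \ref{Prop:Rigid} shows that a power of $F$ maps this finite orbit onto itself. A further power $F^k$ fixes $z$. Since $\Omega(F^k)=X$, Proposition \ref{Prop:Receptive} shows that $z$ is receptive.
\end{proof}

\section{Proofs of Theorems \ref{Thm:Gap} and \ref{Thm:AllReceptive}} \label{Sect:Examples}

\begin{proof}[Proof of Theorem \ref{Thm:Gap}]
The shift $X(S)$ is irreducible and sofic. The word $1$ is magic, so $\partial X(S)\subset\{0^\infty\}$. Choose $m$ and $T\subset\Z/m$ such that a large integer lies in $S$ exactly when its residue lies in $T$. Then $\delta=|T|/m$, and we may assume $\delta<1$.

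No word $0^k$ is magic, since $10^{i+k}$ and $0^k1$ are allowed for all $i$, whereas $10^{i+k}1$ is forbidden for some $i$. So the magic words are the allowed words that contain $1$. If an allowed word $u$ ends with $10^i$ and an allowed word $v$ begins with $0^j1$, then
\[
u0^kv\in\LL\iff i+j+k\in S .
\]
In particular, $0^\infty$ is not receptive. Moreover, for large $k$ the matrix in Definition \ref{Def:Main} is, up to repeating and reordering rows and columns,
\[
P=\bigl(\mathbf 1_T(i+j)\bigr)_{i,j\in\Z/m}.
\]

Suppose that $X(S)$ is a limit set. By Theorem \ref{Thm:Main}, $P$ has the same rank over every $\F_p$ as over $\Q$. By the Smith normal form, every integer vector in the rational span of the rows of $P$ is then an integer combination of these rows. The rows add up to $|T|\,(1,\dots,1)$, so $(1,\dots,1)$ is such a combination. Each row has coordinate sum $|T|$. Hence $|T|$ divides $m$, and $1/\delta$ is an integer.

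For $S=\{j:j\not\equiv2\bmod3\}$ we have $1/\delta=3/2$. Since $0\in S$, all the words $1^k$ are allowed and magic. So $X(S)$ is mixing, and $1^\infty$ is a receptive fixed point.
\end{proof}

In the last proof the torsion component has positive entropy.

\begin{proof}[Proof of Theorem \ref{Thm:AllReceptive}]
Let $\Gamma=(\Z/5)^2$. For a word $u$ on $\{a,b\}$, let $\gamma(u)\in\Gamma$ record its numbers of $a$'s and $b$'s. The forbidden words form a regular language, so $Y$ is sofic. Every allowed word extends to an allowed word that begins and ends with $c$, and $c^\infty\in Y$. Hence $Y$ is mixing. As in the preceding proof, its magic words are the allowed words that contain $c$.

A periodic point that contains $c$ is therefore receptive. If $w$ is a word on $\{a,b\}$, then $\gamma(w)$ generates a proper subgroup of $\Gamma$. Choose $u$ so that the coset of this subgroup through $\gamma(u)$ misses $(1,1)$. Then $cuw^kc$ is allowed for all $k$, so $w^\infty$ is receptive too.

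The matrix $K$ has $25$ distinct rows and columns, indexed by $\Gamma$, and its $(g,g')$ entry is $0$ exactly when $g+g'=(1,1)$. Its determinant is $\pm24$, so the rows form a basis of $M$. Their sum is the constant function $24$, and thus defines a nonzero element of $D_3$. This element is fixed by $a$ and $b$, which permute the rows, and it is annihilated by $c$. It spans a submodule on which $\Sigma$ acts as $2\neq0$. Hence $Z=\{a,b\}^{\Z}$ is a torsion component of $Y$.

Suppose that $Y$ is the limit set of a stable automaton $F$ on $\A^{\Z}$. By Proposition \ref{Prop:Rigid}, after replacing $F$ by a power we have
\[
F(\A^{\Z})=F(Y)=Y,\qquad F(Z)=Z .
\]
Write $F(x)_i=\Phi(x[i-r,i+r])$ with $r\geq1$, and extend $\Phi$ to words as before. By Fact \ref{Fact:Measure} and the ergodicity of $\mu$, there is $x\in Y$ such that $x[1,2r]=a^{2r}$ and $F(x)$ contains $c$ infinitely often in both directions.

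Let $U$ be the set of words on $\{a,b\}$ that begin and end with $a^{2r}$. Replacing $x[1,2r]$ by $u\in U$ has the effect of inserting $\Phi(u)$ between coordinates $r$ and $r+1$ of $F(x)$. The word $\Phi(u)$ contains no $c$, and the resulting point lies in $Y$. So there is $g_0\in\Gamma$ such that $g_0+H$ misses $(1,1)$, where
\[
H=\{\gamma(\Phi(u)):u\in U\}.
\]
Overlapping two words of $U$ along $a^{2r}$ shows that $H$ is closed under addition. Thus $H$ is a proper subgroup of $\Gamma$. Let $\chi$ be a nontrivial character of $\Gamma$ that is trivial on $H$, and put $\psi=\chi\circ\gamma\circ\Phi$.

Let $v$ be a word on $\{a,b\}$ of length $k+2r$, where $k\ge2r$, and let $s,s'$ be its prefix and suffix of length $2r$. Since $a^{2r}va^{2r}\in U$,
\[
\psi(v)=\psi(a^{2r}s)^{-1}\,\psi(s'a^{2r})^{-1}.
\]
Average this identity over all $v$. The words $s$ and $s'$ are independent and uniformly distributed, so the average of the right side does not depend on $k$. By Fact \ref{Fact:Measure} applied to $F|_Z$, the word $\Phi(v)$ is uniformly distributed in $\{a,b\}^k$. So the average of the left side is $\theta^k$, where
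\[
\theta=\tfrac12\bigl(\chi(1,0)+\chi(0,1)\bigr).
\]
It follows that $\theta\in\{0,1\}$. But $\theta$ is the mean of two fifth roots of unity that are not both $1$, so it is neither $0$ nor $1$. This contradiction completes the proof.
\end{proof}

\end{document}
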